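\documentclass{amsart}
\title[Linear isometries operads over cyclic groups]{Characterizations of linear isometries operads over cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55P91}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmMain}{Theorem \protect{\ref{thm:main}}}
\newtheorem*{corSix}{Corollary \protect{\ref{cor:six}}}
\newtheorem*{thmThr}{Theorem \protect{\ref{thm:threshold}}}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\newtheorem{constr}[lem]{Construction}
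\newtheorem{conv}[lem]{Convention}

\begin{document}

\begin{abstract}
We determine which transfer systems on the cyclic group $C_n$ come from linear isometries operads, whenever $n$ is divisible by neither $6$ nor $10$, and whenever $n$ has at most two prime factors. The answer is saturation together with two further explicit conditions. For every $n$, we prove that a saturated transfer system is realized if it contains $1\to H$ for all subgroups $H$ of order at most $6$.

We also show that no characterization of this kind exists for all multiples of $6$, or for all multiples of $10$. For these orders, a fixed diagram of transfers can be realizable precisely when one of the primes involved exceeds an arbitrarily large threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. Up to homotopy, an $N_\infty$ $G$-operad is the same thing as a transfer system, a partial order $\to$ on the subgroups of $G$ that lists the transfers carried by the algebras of the operad (cf.\ \cite{BH}, \cite{BBR}, \cite{Rubin} and the references there). Each $G$-universe $U$ gives an example, the linear isometries operad $\cL(U)$. Blumberg and Hill observed that its transfer system is \emph{saturated}: if $K\subset L\subset H$ and $K\to H$, then $K\to L\to H$. Rubin \cite{Rubin} posed the problem of finding algebraic conditions that single out the transfer systems of the operads $\cL(U)$.

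For cyclic groups, the known results concern the sufficiency of saturation. Rubin proved that it suffices for $C_{p^a}$, and for $C_{pq}$ when $p,q\geq 5$. With the same restriction on the primes, Hafeez, Marcus, Ormsby, and Osorno \cite{HMOO} treated $C_{pq^b}$, and Bannwart \cite{Ban} treated $C_{p^aq^b}$. MacBrough \cite{Mac} then proved that saturation suffices for every cyclic group of order prime to $6$, and also for certain abelian groups of rank two. This accounts for all cyclic groups where saturation is the whole answer, because it does not suffice for $C_{2q}$ or $C_{3q}$ \cite[Theorem 5.19]{Rubin}, and the failure passes to larger cyclic groups (cf.\ \cite{Ban}). Apart from Rubin's lists for $C_{2q}$ and $C_{3q}$, we know of no earlier solution for the remaining cyclic groups. They are the subject of this paper.

We need some notation to state the answer. Given a saturated $C_n$-transfer system, let $\cC$ be the set of those $d\mid n$ for which $C_d$ receives no transfer from a proper subgroup. This set is closed under least common multiples, and it determines the transfer system. A \emph{generator} of such a set is an element greater than $1$ that is not a least common multiple of smaller elements. Let $\alpha,\beta\geq 0$ be maximal such that $1,2,\dots,2^\alpha$ and $1,3,\dots,3^\beta$ all lie in $\cC$, and put
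\[
t=2^\alpha3^\beta,\qquad \oC=\{c \mid tc\in\cC\}.
\]
Our two conditions are the following.
\begin{enumerate}
\item[(A)] If $\lcm(t,d)\in\cC$, then $d\in\cC$.
\item[(B)] If $4\in\oC$, and $4c$ and $4c'$ are generators of $\oC$ with $c,c'>1$ odd and coprime, then some element of $\oC$ divides $2cc'$ but neither $2c$ nor $2c'$.
\end{enumerate}

\begin{thmMain}
Suppose that $n$ is divisible by neither $6$ nor $10$, or that $n$ has at most two prime factors. Then a $C_n$-transfer system is realized by a linear isometries operad if and only if it is saturated and satisfies \textup{(A)} and \textup{(B)}.
\end{thmMain}

In particular, the problem is solved for all cyclic groups of odd order and for all groups $C_{p^aq^b}$, where (B) is vacuous. The full theorem applies to every $n$, and it omits only certain \emph{exceptional} transfer systems, which are recognized by the divisors of $420$ in $\oC$ (Definition \ref{defn:exc}). It has the following consequence, which extends MacBrough's theorem on cyclic groups to all orders.

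\begin{corSix}
Let $G$ be any finite cyclic group. If $\to$ is a saturated $G$-transfer system, and $1\to H$ for every subgroup $H$ of order at most $6$, then $\to$ is realized by a linear isometries operad.
\end{corSix}

None of the orders $2,\dots,6$ can be left out of this hypothesis (Example \ref{ex:sharp}). The hypotheses on $n$ in Theorem \ref{thm:main} are needed as well. The conclusion can fail with three prime factors (Example \ref{ex:three}), and it fails for every multiple of $6$ or $10$ with at least five prime factors (Corollary \ref{cor:five}).

One would like to cover all cyclic groups by adding further conditions which, like (A) and (B), refer only to the subgroup lattice and to finitely many distinguished primes. This cannot be done.

\begin{thmThr}
Let $\ell\in\{3,5\}$ and $k\geq 1$. There is a saturated transfer system on the subgroup lattice of a cyclic group of squarefree order $2\ell q p_1\cdots p_{2k+3}$, given by the same diagram for all choices of the primes $q,p_1,\dots,p_{2k+3}$, which is realized by a linear isometries operad if and only if $q>2k$.
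\end{thmThr}

Thus the realizability of an exceptional system can depend on the numerical values of arbitrarily large primes. We do not classify the realizable exceptional systems when $n$ has three or more prime factors.

Our starting point is Rubin's translation of the problem into modular arithmetic. We describe a universe by the maximal congruence classes of characters that it omits. These are analogous to the prime implicants of a Boolean function, and condition (B) comes from an analogue of the consensus rule \cite{Quine}. To control these classes, we lift residues while avoiding a set of marked ones. That idea is borrowed from MacBrough's tight pairs \cite{Mac}. The new difficulty is that there are too few residues at $2$ and $3$ to treat each prime separately, so information must be stored in relative signs and at other primes.

Here is an outline. In \S\ref{sec:div}, we set up the arithmetic. In \S\ref{sec:obs}, we show that (A) and (B) are necessary. In \S\ref{sec:constr}, we build explicit universes and prove Theorem \ref{thm:main}. In \S\ref{sec:exc}, we turn to exceptional systems and prove Theorem \ref{thm:threshold}.

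\begin{conv}
A \emph{class} is a set $x+d\Z$, and $d\geq1$ is its \emph{modulus}. Prime powers are greater than $1$. For a prime power $Q$, we write $Q\parallel d$ if $Q\mid d$ and $\gcd(Q,d/Q)=1$. In that case, the residue of $x$ modulo $Q$ is the \emph{component of $x+d\Z$ at $Q$}. An \emph{odd component} is a component at an odd prime power. By the Chinese remainder theorem, a class may be specified by choosing its components freely.
\end{conv}

\section{Divisor systems}\label{sec:div}

In this section, we encode saturated transfer systems by sets of integers (Proposition \ref{prop:bij}), and we compute the set attached to a linear isometries operad (Proposition \ref{prop:gaps}).

\subsection{The data in a saturated transfer system}

Write $d\to e$ for $C_d\to C_e$. A $C_n$-transfer system is then a partial order on the divisors of $n$ that refines divisibility and is closed under restriction: if $d\to e$ and $f\mid e$, then $\gcd(d,f)\to f$. Following \cite{Mac}, we call $e$ \emph{cofibrant} if $d\to e$ implies $d=e$.

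\begin{defn}
A \emph{divisor system} is a finite set $\cC$ of positive integers that contains $1$ and is closed under least common multiples. For $d\geq 1$, let $\iota(d)$ be the greatest element of $\cC$ that divides $d$.
\end{defn}

The next result is a special case of the known correspondence between saturated transfer systems and interior operators \cite{Bao} (see also \cite[\S2]{Mac}). We include the short proof.

\begin{prop}\label{prop:bij}
Taking cofibrant elements is a bijection from saturated $C_n$-transfer systems to divisor systems consisting of divisors of $n$. The inverse is given by
\[
d\to e\quad\text{if and only if}\quad \iota(e)\mid d\mid e .
\]
\end{prop}

\begin{proof}
Let $\to$ be saturated. If $d\to e$ and $d'\to e$, then $\gcd(d,d')\to d'\to e$. Hence there is a divisor $d_e\to e$ that divides all other such divisors, and it is cofibrant by transitivity. If $c\mid e$ is cofibrant, then $\gcd(c,d_e)\to c$ gives $c\mid d_e$. Taking $e$ to be the least common multiple of two cofibrant elements, we find that $d_e=e$. Thus the cofibrant elements form a divisor system with $\iota(e)=d_e$, and saturation gives the formula.

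Conversely, for any divisor system, the formula says that $d\mid e$ and $\iota(d)=\iota(e)$. This is a saturated partial order whose cofibrant elements are those of $\cC$. It is closed under restriction because $f\mid e$ implies $\iota(f)\mid\iota(e)$.
\end{proof}

\subsection{The gaps in a universe}

An \emph{index set} is a periodic subset $I\subset\Z$ with $0\in I=-I$. Let $\lambda_n(i)$ be the real plane on which a chosen generator of $C_n$ acts by rotation through $2\pi i/n$. If $n$ is a period of $I$, put $U_I=\bigoplus_{i\in I/n\Z}\lambda_n(i)^\infty$. The following facts are all that we need about operads.

\begin{prop}[{\cite[Proposition 5.2, Lemma 5.13, Proposition 5.14]{Rubin}}]\label{prop:rubin}
Every $C_n$-universe is isomorphic to some $U_I$. The transfer system of $\cL(U_I)$ is saturated, and for $d\mid e\mid n$, it contains $d\to e$ if and only if $d$ is a period of $I+e\Z$.
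\end{prop}

Thus the divisor system of $\cL(U_I)$ is
\[
\cC(I)=\{e\geq 1\mid \text{the least period of $I+e\Z$ is $e$}\}.
\]
A divisor system $\cC$ is \emph{realizable} if $\cC=\cC(I)$ for some index set $I$. The least period of $I$ then belongs to $\cC$. Therefore a saturated $C_n$-transfer system comes from a linear isometries operad exactly when its divisor system is realizable, and we may forget $n$.

A \emph{gap} of $I$ is a class disjoint from $I$. Every gap lies in a maximal one. If $X$ is a gap and $n$ is a period of $I$, then $X+n\Z$ is a gap, so the modulus of a maximal gap divides $n$.

\begin{prop}\label{prop:gaps}
The set $\cC(I)$ is the smallest divisor system containing the moduli of the maximal gaps of $I$. Consequently, a divisor system $\cC$ equals $\cC(I)$ if and only if:
\begin{enumerate}
\item[\textup{(G1)}] whenever $x+d\Z$ is a gap, so is $x+\iota(d)\Z$, and
\item[\textup{(G2)}] every generator of $\cC$ is the modulus of a maximal gap.
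\end{enumerate}
\end{prop}

\begin{proof}
Fix $e$. The complement of $I+e\Z$ is the union of the maximal gaps whose moduli divide $e$. Hence the least common multiple $f$ of these moduli is a period of $I+e\Z$. If $d$ is any period of $I+e\Z$ and $X$ is one of these maximal gaps, then $X+d\Z$ is a gap, so the modulus of $X$ divides $d$. Thus $f$ is the least period, which proves the first statement. The second follows, because (G1) says that the modulus of every maximal gap lies in $\cC$.
\end{proof}

\section{Obstructions}\label{sec:obs}

In this section, we derive conditions (A) and (B). Both arise because an index set has very few possible reductions modulo $2$, $3$, and $4$.

\subsection{The primes 2 and 3}

Call a divisor system \emph{reduced} if it contains neither $2$ nor $3$. For any divisor system $\cC$, define $t$ and $\oC$ as in the introduction. Since $t\in\cC$, the set $\oC$ is a divisor system. If (A) holds, then $\oC$ is reduced, because $2t=\lcm(t,2^{\alpha+1})$ and $3t=\lcm(t,3^{\beta+1})$. If $\cC$ is itself reduced, then $t=1$, $\oC=\cC$, and (A) is automatic.

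The first step of the next proof extends the argument of \cite[Lemma 5.22]{Rubin}.

\begin{prop}\label{prop:A}
A divisor system $\cC$ is realizable if and only if it satisfies \textup{(A)} and $\oC$ is realizable.
\end{prop}

\begin{proof}
Suppose $\cC=\cC(I)$. Let $p\in\{2,3\}$, and assume that $I\subset p^{j-1}\Z$ and $p^j\in\cC$. If $I\not\subset p^j\Z$, then $I+p^j\Z$ contains $0$ and $\pm p^{j-1}$, so it equals $p^{j-1}\Z$. This contradicts $p^j\in\cC$. By induction, $I\subset t\Z$, so $I=tJ$ for an index set $J$.

Now let $J$ be any index set, let $d\geq1$, and put $h=\gcd(t,d)$. Then
\[
tJ+d\Z=h\big((t/h)J+(d/h)\Z\big),
\]
and $t/h$ is a unit modulo $d/h$. Hence the least period of $tJ+d\Z$ is $h$ times that of $J+(d/h)\Z$. Since $d/h=\lcm(t,d)/t$, we obtain
\[
d\in\cC(tJ)\quad\text{if and only if}\quad \lcm(t,d)/t\in\cC(J).
\]
If $\cC=\cC(tJ)$, then taking $d=tc$ shows that $\cC(J)=\oC$, and (A) follows. Conversely, if $\cC(J)=\oC$ and (A) holds, then $\cC(tJ)=\{d\mid\lcm(t,d)\in\cC\}=\cC$.
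\end{proof}

\subsection{The subgroup of order 4}

\begin{lem}\label{lem:four}
Suppose that $\cC(I)$ contains $4$ but not $2$, and that $4c$ is a generator with $c>1$ odd. Then there is a class $X$ of modulus $c$ such that $X\cap(1+4\Z)$ is a maximal gap.
\end{lem}

\begin{proof}
The set $I$ contains $0$ and an odd number, and $I+4\Z\neq\Z$. By symmetry, $2+4\Z$ is a gap. Let $x+4c\Z$ be a maximal gap. If $x\equiv2\pmod 4$, then it lies properly in $2+4\Z$. If $x\equiv 0\pmod4$, then $x+2c\Z\subset(x+4c\Z)\cup(2+4\Z)$ is a larger gap. So $x$ is odd, and we may change its sign if necessary.
\end{proof}

\begin{prop}\label{prop:B}
Every realizable divisor system satisfies \textup{(B)}.
\end{prop}

\begin{proof}
By Proposition \ref{prop:A}, we may assume that $\cC=\cC(I)$ is reduced. Let $c,c'$ be as in (B), and take $X,X'$ from Lemma \ref{lem:four}. The odd integers in $X\cap(-X')$ form a class of modulus $2cc'$. It is covered by the maximal gaps $X\cap(1+4\Z)$ and $(-X')\cap(-1+4\Z)$, so it is a gap. Enlarge it to a maximal gap $Y$, of modulus $e\in\cC$ with $e\mid 2cc'$. If $e\mid 2c$, then $Y$ contains all odd integers in $X$, contrary to the maximality of $X\cap(1+4\Z)$. In the same way, $e\nmid 2c'$.
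\end{proof}

\section{Constructing universes}\label{sec:constr}

In this section, we realize reduced divisor systems by deleting a few classes from $\Z$. We give a general criterion (Lemma \ref{lem:cover}), apply it twice (Propositions \ref{prop:nonexc} and \ref{prop:two}), and then deduce the characterization.

\subsection{A general criterion}

The danger in deleting several classes is that their union may contain an unintended one. The next lemma rules this out.

\begin{lem}\label{lem:cover}
Let $\cC$ be a divisor system, and let $\cH=-\cH$ be a set of classes with moduli in $\cC\setminus\{1\}$. Call a residue modulo a prime power $Q$ \emph{used} if it is the component at $Q$ of a member of $\cH$. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the residue $0$ is never used;
\item if $Q=p^k\geq 8$ and $k\geq2$, then every residue modulo $Q/p$ has an unused lift modulo $Q$;
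\item if $X,X'$ are classes of odd modulus such that $X\cap(1+4\Z)$ and $X'\cap(-1+4\Z)$ belong to $\cH$, then the set of odd integers in $X\cap X'$ is empty or lies in a member of $\cH$;
\item every generator of $\cC$ is the modulus of a maximal member of $\cH$.
\end{enumerate}
Then $I=\Z\setminus\bigcup\cH$ is an index set, and $\cC(I)=\cC$.
\end{lem}

\begin{proof}
The set $I$ is periodic and symmetric, and it contains $0$ by (a). We show that every gap $Y=x+d\Z$ lies in a member of $\cH$. The maximal gaps are then the maximal members of $\cH$, and Proposition \ref{prop:gaps} finishes the proof.

Let $N$ be a common multiple of $4d$ and the elements of $\cC$. By (a) and (b), every residue modulo $p^{k-1}$ has an unused lift modulo $p^k$, with the single possible exception of the residue $1$ modulo $2$. Moreover, we may always lift $0$ to $0$.

First assume that we do not have both $2\parallel d$ and $x$ odd. Lifting one level at a time at each prime, we find $y\in Y$ that is unused modulo every prime power $Q\mid N$ with $Q\nmid d$. Some $H\in\cH$ contains $y$. The components of $H$ are used, so its modulus divides $d$. Hence $Y\subset H$.

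Now assume that $2\parallel d$ and $x$ is odd. In the same way, choose $y_+,y_-\in Y$ with $y_\pm\equiv\pm1\pmod4$, both unused modulo every prime power $Q\mid N$ with $Q\nmid 2d$. They lie in members $H_+,H_-$ whose moduli divide $2d$. If either modulus divides $d$, we are done. Otherwise, $H_+=X\cap(1+4\Z)$ and $H_-=X'\cap(-1+4\Z)$, where the moduli of $X$ and $X'$ are odd divisors of $d$. Then $Y$ consists of odd integers in $X\cap X'$, and (c) applies.
\end{proof}

\subsection{Arbitrary orders}

\begin{defn}\label{defn:exc}
A divisor system is \emph{exceptional} if it contains one of $4,5,6$, and one of
\[
6,\ 10,\ 12,\ 20,\ 30,\ 60,\ 84,\ 420
\]
is among its generators. A saturated transfer system is exceptional if $\oC$ is.
\end{defn}

Throughout this subsection, $\cC$ is reduced, satisfies (B), and is not exceptional. Note that $6\notin\cC$, since it would be a generator.

\begin{constr}\label{constr:main}
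For each generator $g$, choose a prime power $P(g)\parallel g$ such that
\begin{equation}\label{eq:pivot}
P(g)\nmid m\quad\text{for every proper divisor $m$ of $g$ that lies in $\cC$.}
\end{equation}
This is possible because $g$ is not the least common multiple of these divisors. If $12$ is a generator, take $P(12)=3$. Assign a type to $g$, and in most cases an odd prime power $R(g)\parallel g$, as follows.
\[
\begin{array}{|c|l|l|}
\hline
\text{type}&\text{condition}&R(g)\\
\hline
0& 8\mid P(g),\text{ or }g=4&\text{none}\\
1& P(g)\text{ is odd, and $g$ is not of type 3}&P(g)\\
2& P(g)\in\{2,4\}\text{ and }g\neq4&\text{largest odd prime power dividing }g\\
3& P(g)=3,\ 4\parallel g,\text{ and }4\in\cC&\text{largest odd prime power dividing }g\\
\hline
\end{array}
\]
If $g$ has type $j\geq1$ and $R(g)=r^k$ with $r$ prime, the \emph{mark} of $g$ is the residue $1+jr^{k-1}$ modulo $r^k$, except that it is $3^{k-1}$ when $j=2$ and $r=3$. Let $A_g$ be the class of modulus $g$ with the following components.
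\begin{itemize}
\item At $R(g)$, the component is the mark. All other odd components are $1$.
\item At an even prime power $Q\parallel g$, the component is $Q/2$ if $Q=P(g)$, or if $Q=4\notin\cC$ and $g\neq12$. Otherwise it is $1$.
\end{itemize}

If $4\in\cC$, then for each pair $c,c'$ as in (B), choose $e\in\cC$ as in (B) and an odd integer $x$ in $(A_{4c}+c\Z)\cap(-A_{4c'}+c'\Z)$. Put $B_{c,c'}=x+e\Z$.

Let $\cH$ consist of all the classes $\pm A_g$ and $\pm B_{c,c'}$.
\end{constr}

When all elements of $\cC$ are odd, only type 1 occurs and there are no classes $B_{c,c'}$. Here is a case in which they are needed.

\begin{ex}
Let $\cC$ be generated by $4,28,44,77$, and take $P(77)=11$. We delete $2$ modulo $4$, $\pm9$ modulo $28$, $\pm13$ modulo $44$, and $\pm20,\pm9$ modulo $77$. The last pair is $\pm B_{7,11}$. Its odd elements have already been deleted modulo $28$ and $44$, so without it we would create a maximal gap of modulus $154\notin\cC$.
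\end{ex}

Call a residue modulo an odd prime power $p^k$ \emph{positive} if it is congruent modulo $p$ to one of $1,\dots,(p-1)/2$, and \emph{negative} if its negative is positive.

\begin{lem}\label{lem:marks}
The marks have the following properties.
\begin{enumerate}
\item If $g$ has type 3, then $R(g)\geq11$ and $3\nmid R(g)$. If $g$ has type 2, then $R(g)\geq5$, and $R(g)=5$ implies $4,5\notin\cC$.
\item At a fixed prime power $Q$, no mark is $0$ or $1$, and marks of different types are different. If $Q\geq7$, then the negative of a mark is neither $1$ nor a mark.
\item Modulo a smaller power of the same prime, every mark becomes $1$, except that a mark of type 2 may become $0$.
\item If $4\in\cC$, then all odd components of $A_g$ are positive whenever $4\parallel g$, and no mark of type 2 or 3 is negative.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $g$ has type 3, so that $3\parallel g$ and $4\in\cC$. If $R(g)\leq7$, then $g$ is $12$, $60$, $84$, or $420$, and $\cC$ is exceptional. Suppose $g$ has type 2. It is not $6$, and it is not $12$ because $P(12)=3$. So $R(g)\geq5$, and equality gives $g\in\{10,20,30,60\}$. This proves (1).

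The possible marks, listed in order of type, are therefore as follows, where $k\geq2$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
Q&3&5,\ 7&p\geq11&3^k&p^k,\ p\geq5\\
\hline
\text{marks}&2&2,3&2,3,4&1+3^{k-1},\ 3^{k-1}&1+jp^{k-1}\ (j=1,2,3)\\
\hline
\end{array}
\]
Parts (2) and (3) can be read from this table. The only negative marks are the type 1 mark at $3$ and the type 2 mark at $5$. Suppose $4\in\cC$. The second of these does not occur, by (1). A generator $g\neq 4$ with $4\parallel g$ has $P(g)$ odd by \eqref{eq:pivot}, so it has type 3, or type 1 with $P(g)\geq5$. This gives (4).
\end{proof}

\begin{prop}\label{prop:nonexc}
A reduced divisor system that satisfies \textup{(B)} and is not exceptional is realizable.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:cover} for Construction \ref{constr:main}.

\emph{Conditions \textup{(a)} and \textup{(b)}.} The generators used to define $B_{c,c'}$ have type 1 or 3. By Lemma \ref{lem:marks}(3), every used residue at an odd prime power is therefore, up to sign, $1$ or a mark. At an even prime power $Q$, every used residue is $\pm1$ or $Q/2$. This gives (a). It also gives (b) for even $Q\geq8$, since no two of these three residues differ by $Q/2$. For odd $Q=p^k$ with $k\geq 2$, the used residues lie over $0$ and $\pm1$ modulo $Q/p$, and the table shows that $0$ and $\pm(1-Q/p)$ are unused.

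\emph{Condition \textup{(c)}.} If $4\notin\cC$, the two members in question can only be $A_{12}$ and $-A_{12}$. Their components at $3$ differ, so $X\cap X'=\varnothing$. If $4\in\cC$, they are $A_{4c}$ and $-A_{4c'}$ for some odd $c,c'>1$. By Lemma \ref{lem:marks}(4), the components of $X$ are positive and those of $X'$ are negative. Hence $X\cap X'=\varnothing$ unless $c$ and $c'$ are coprime, and in that case its odd elements lie in $B_{c,c'}$.

\emph{Condition \textup{(d)}.} Let $h$ be a generator, and suppose that $A_h\subsetneq H\in\cH$. The modulus $m$ of $H$ is a proper divisor of $h$ in $\cC$, so $P(h)\nmid m$. The components of $H$ are nonzero reductions of those of $A_h$. By Lemma \ref{lem:marks}(3), one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item all odd components of $H$ are $1$, or
\item $h$ has type 2 or 3, $R(h)\parallel m$, the component of $H$ at $R(h)$ is the mark of $h$, and all other odd components of $H$ are $1$.
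\end{enumerate}
The modulus of $B_{c,c'}$ shares a prime with $c$ and a prime with $c'$, so each of $\pm B_{c,c'}$ has a negative component. Lemma \ref{lem:marks}(4) then shows that $H\neq\pm B_{c,c'}$. Thus $m$ is a generator and $H=\pm A_m$.

Suppose $m$ has type 0, and put $P=P(m)\geq4$. The component of $H$ at $P$ is $P/2$. The component of $A_h$ at the even prime power $Q\parallel h$ is $1$ or $Q/2$, so we must have $Q=P$, with component $P/2$. By construction, either $P(h)=P$ or $P=4\notin\cC$. The first contradicts $P(h)\nmid m$. The second is impossible because $P=4$ implies $m=4\in\cC$. So $m$ has a mark.

In case (i), we have $H=-A_m$, since marks differ from $1$. All odd components of $A_m$ are then $-1$, so there is only one of them and it is the mark. The only mark equal to $-1$ is the type 1 mark at $3$. Hence $m=3\cdot2^i$ and $P(m)=3$, and $i\geq2$ because $3,6\notin\cC$. By construction, $A_m\subset1+4\Z$. Therefore $A_h\subset-1+4\Z$, which is false for every $h$.

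In case (ii), first suppose $H=A_m$. Then $m$ and $h$ have the same mark, and hence the same type. Type 3 is impossible because $P(h)\nmid m$. In type 2, the same relation forces $P(m)=2$ and $P(h)=4$. But then $H$ consists of odd integers and $A_h$ of even integers.

Finally, suppose $H=-A_m$ in case (ii). By Lemma \ref{lem:marks}(1) and (2), $h$ has type 2, $R(h)=5$, and $5\notin\cC$. The component of $A_m$ at $5$ is $2$, so it is the mark of $m$. Any other odd component of $A_m$ would equal both $1$ and $-1$. Hence $m=5\cdot2^i$ with $i\geq1$. Since $P(h)\nmid m$, we get $m=10$ and $P(h)=4$. Once more, $H$ consists of odd integers and $A_h$ of even integers.

Every case is contradictory, so $A_h$ is maximal in $\cH$.
\end{proof}

\subsection{Two primes}

If only one odd prime is present, a different choice of classes handles the exceptional systems too.

\begin{prop}\label{prop:two}
Let $q$ be an odd prime. Every reduced divisor system $\cC$ whose elements have the form $2^iq^j$ is realizable.
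\end{prop}

\begin{proof}
For each generator $g$, define a class $A_g$ of modulus $g$ by the table below, and let $\cH$ consist of the classes $\pm A_g$.
\[
\begin{array}{|l|c|c|}
\hline
g&\text{component at }2^i&\text{component at }q^j\\
\hline
4&2&\\
2^i,\ i\geq3&3+2^{i-1}&\\
q^j\geq5&&1+q^{j-1}\\
4q^j,\ j\geq1,\text{ when }4\in\cC&1&q^{j-1}\\
\text{any other }2^iq^j,\ i,j\geq1&2^{i-1}&q^{j-1}\\
\hline
\end{array}
\]
We apply Lemma \ref{lem:cover}. Condition (a) is clear. For $i\geq3$, no two of $2^{i-1}$ and $\pm(3+2^{i-1})$ differ by $2^{i-1}$ modulo $2^i$. For $j\geq2$, the used residues modulo $q^j$ lie over $0$ and $\pm1$, and $0$ and $\pm1$ are themselves unused. This gives (b). Condition (c) holds because $q^{j-1}+q^j\Z$ and $-q^{j'-1}+q^{j'}\Z$ are always disjoint.

For (d), let $g\mid h$ be distinct generators. We show that $A_h\not\subset\pm A_g$. If $g=4$, then $A_h$ reduces to $0$, $1$, or $3$ modulo $g$. If $g=2^i\geq8$, it reduces to $3$ or to an even residue. If $g=q^j$, it reduces to $0$, $1$, or $q^{j-1}$. None of these is $\pm A_g$. Now let $g=2^iq^j$ with $i,j\geq1$. If $q^{j+1}\mid h$, then $A_h\subset q^j\Z$. Otherwise $2^{i+1}\mid h$, and $A_h\subset2^i\Z$ unless $g=2q^j$, $h=4q^j$, and $4\in\cC$. That last case cannot occur, because $h=\lcm(4,g)$ would not be a generator. Since the components of $\pm A_g$ are nonzero, we are done.
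\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:main}
Let $\to$ be a $C_n$-transfer system. If $\to$ is realized by a linear isometries operad, then it is saturated and satisfies \textup{(A)} and \textup{(B)}. The converse holds in each of the following cases:
\begin{enumerate}
\item $n$ is divisible by neither $6$ nor $10$;
\item $n$ has at most two prime factors;
\item $n$ is arbitrary and $\to$ is not exceptional.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity is Propositions \ref{prop:rubin}, \ref{prop:A}, and \ref{prop:B}. For the converse, Proposition \ref{prop:A} shows that it is enough to realize the reduced system $\oC$, whose elements divide $n$. Proposition \ref{prop:nonexc} does so in case (3). Each of the eight numbers in Definition \ref{defn:exc} is a multiple of $6$ or $10$, so (1) is a special case of (3). Case (2) follows from (1) if $n$ is odd, and from Proposition \ref{prop:two} if $n$ is even.
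\end{proof}

\begin{cor}\label{cor:six}
Let $G$ be any finite cyclic group. If $\to$ is a saturated $G$-transfer system, and $1\to H$ for every subgroup $H$ of order at most $6$, then $\to$ is realized by a linear isometries operad.
\end{cor}

\begin{proof}
None of $2,\dots,6$ lies in $\cC$. Hence $t=1$, conditions (A) and (B) hold trivially, and $\cC$ is not exceptional.
\end{proof}

\section{Exceptional systems}\label{sec:exc}

In this section, we show that conditions (A) and (B) do not suffice for exceptional systems. We then prove that no further conditions of the same kind can repair this (Theorem \ref{thm:threshold}).

\subsection{Further obstructions}

\begin{ex}\label{ex:three}
Let $r\geq5$ be prime. The system $\{1,4,12,36,12r,36r\}$ involves three primes, and it satisfies (A) and (B) trivially. Suppose it is realizable. Lemma \ref{lem:four} gives classes $X,Y,Z$ of moduli $3,9,3r$ whose intersections with $1+4\Z$ are maximal gaps. For $V,V'\in\{X,Y,Z\}$, the set $V\cap(-V')$ must be empty. Otherwise its odd elements would form a gap of modulus dividing $18r$, which contradicts (G1) because $\iota(18r)=1$. Hence $X\neq3\Z$, and neither $Y$ nor $Z$ lies in $-X$. By maximality, neither lies in $X$. So $Y,Z\subset3\Z$, and then $Y\cap(-Z)\neq\varnothing$, a contradiction.
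\end{ex}

Now fix $\ell\in\{3,5\}$. Put $\cC_3=\{1,6\}$ and $\cC_5=\{1,5,10\}$, and consider a system $\cC=\cC(I)$ whose elements dividing $2\ell$ are those of $\cC_\ell$. The set $I$ meets both classes modulo $2$, and it meets exactly three classes $0,\pm u$ modulo $\ell$. For $\ell=3$, this holds because $3\notin\cC$. For $\ell=5$, there are at most three because $5\in\cC$, and $I\subset 5\Z$ would give $I+10\Z=5\Z$, contrary to $10\in\cC$.

We arrange the resulting six classes modulo $2\ell$ in a table of \emph{cells}. Its two \emph{rows} are the classes modulo $2$, and its three \emph{columns} are $0,\pm u$. Call a cell \emph{occupied} if it meets $I$. Some cell is unoccupied, since $\ell$ is not a period of $I+2\ell\Z$.

Let $X$ be a class whose modulus $d$ is prime to $2\ell$. We say that $X$ \emph{misses} a cell, row, or column if $I\cap X$ is disjoint from it. Negation preserves each row and exchanges the columns $\pm u$. Put
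\[
\rho(d)=\gcd(d,\iota(2d)),\qquad \kappa(d)=\gcd(d,\iota(\ell d)).
\]
Conditions (G1) and (G2) yield the following rules.
\begin{enumerate}
\item[(R)] If $X$ misses a row, then $X+\rho(d)\Z$ misses it too. In particular, $\rho(d)\neq1$.
\item[(K)] If $X$ misses a column, then $X+\kappa(d)\Z$ misses it too. In particular, $\kappa(d)\neq1$.
\item[(E)] If $d>1$ and $2d$, $\ell d$, or $2\ell d$ is a generator, then some class of modulus $d$ misses a row, a column, or an occupied cell, respectively.
\end{enumerate}

\begin{lem}\label{lem:table}
Let $s,y,y'>1$ be prime to $2\ell$, with $\gcd(y,y')=1$. Suppose that $2s$, $2\ell y$, and $2\ell y'$ are generators, and that $\kappa(s)=\kappa(yy')=\rho(yy')=1$.
\begin{enumerate}
\item Exactly one row, the \emph{long row}, is fully occupied. Some class of modulus $s$ misses the other row, the \emph{short row}.
\item The occupied cells of the short row are those in the columns $\pm\tau$, where $\tau=0$ or $\tau=u$.
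\item There are classes $Y,Y'$ of moduli $y,y'$ that both miss the cell of the long row in column $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
By (E), some class of modulus $s$ misses a row. By (K), it misses no column, so the other row is fully occupied. Since some cell is unoccupied, this proves (1), and (2) follows by symmetry.

Write $L_j$ and $S_j$ for the cells of the long and short rows in column $j$. By (E), there are classes $Y,Y'$ of moduli $y,y'$ that miss occupied cells $z,z'$. By (R) and (K), the classes $Y\cap(\pm Y')$ miss no row or column. If $\tau=0$, then every occupied cell other than $L_0$ is the only occupied cell in its row or in its column, so $z=z'=L_0$.

If $\tau=u$, then $L_0$ is the only occupied cell in its column. After changing the signs of $Y$ and $Y'$, we may therefore assume $z,z'\in\{L_u,S_u\}$. If $z\neq z'$, then $Y\cap Y'$ misses column $u$. If $z=z'=S_u$, then $Y\cap(-Y')$ misses the short row. Hence $z=z'=L_u$.
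\end{proof}

\begin{prop}\label{prop:five}
Let $s,y,y'$ be distinct primes that do not divide $2\ell$. The divisor system generated by $\cC_\ell$, $2s$, $2\ell y$, and $2\ell y'$ is not realizable.
\end{prop}

\begin{proof}
Otherwise, Lemma \ref{lem:table} applies. Intersecting $Y$ with a class of modulus $s$ that misses the short row, we obtain a class of modulus $sy$ that misses column $\tau$. But $\kappa(sy)=1$, which contradicts (K).
\end{proof}

This system contains none of $2,3,4$, so it satisfies (A) and (B). Together with Theorem \ref{thm:main}, this proves the following.

\begin{cor}\label{cor:five}
Suppose $n$ has at least five prime factors. Then saturation, \textup{(A)}, and \textup{(B)} characterize the transfer systems of $C_n$-linear isometries operads if and only if $n$ is divisible by neither $6$ nor $10$.
\end{cor}

\begin{ex}\label{ex:sharp}
For each $d\in\{2,\dots,6\}$, there is a nonrealizable divisor system whose only element between $2$ and $6$ is $d$. The systems $\{1,2,14\}$ and $\{1,3,21\}$ violate (A), and $\{1,4,28,44,308\}$ violates (B). For $d=5$ and $d=6$, use Proposition \ref{prop:five} with $(s,y,y')=(7,11,13)$.
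\end{ex}

\subsection{Dependence on the primes}

Enlarging an odd prime never destroys realizability.

\begin{prop}\label{prop:mono}
Let $\cC$ be realizable, and let $p<p'$ be odd primes such that $p'$ divides no element of $\cC$. Then the system obtained by substituting $p'$ for $p$ in all prime factorizations is realizable.
\end{prop}

\begin{proof}
Write $d\mapsto d'$ for the substitution. Let $\cC=\cC(I)$ and $n=\max\cC$, and regard $I$ as a subset of $\Z/n$. Expand residues modulo powers of $p$ and $p'$ in balanced digits, that is, digits of absolute value less than half the base. Define $\Phi:\Z/n'\to\Z/n$ by keeping the $p'$-adic digits of absolute value less than $p/2$, replacing the others by $0$, and leaving the other primes alone. Then $\Phi$ preserves $0$, commutes with negation, and maps each class of modulus $d'$ onto a class of modulus $d$, for $d\mid n$. Every class of modulus $d$ arises in this way. A class $X$ is a gap of $\Phi^{-1}(I)$ if and only if $\Phi(X)$ is a gap of $I$, and the classes containing $X$ correspond bijectively to those containing $\Phi(X)$. So maximal gaps correspond to maximal gaps, and Proposition \ref{prop:gaps} applies.
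\end{proof}

Thus, when one odd prime varies, realizability is governed by a threshold. We now show that every threshold occurs.

\begin{thm}\label{thm:threshold}
Let $\ell\in\{3,5\}$ and $k\geq1$, and let $q,v,w,y,r_1,\dots,r_k,s_1,\dots,s_k$ be distinct primes that do not divide $2\ell$. Let $\cC$ be generated by $\cC_\ell$ and the numbers
\begin{gather*}
\ell v,\qquad 2\ell y,\qquad 2\ell qr_i,\qquad 2s_iw,\qquad 2s_iq,\\
\ell s_iwy,\qquad \ell s_iqy,\qquad \ell s_iqr_i,\qquad \ell s_iwqr_j,
\end{gather*}
where $1\leq i\leq k$, and in the last expression $1\leq j\leq k$ and $j\neq i$. Then $\cC$ is realizable if and only if $q>2k$.
\end{thm}

\begin{proof}
None of the displayed numbers divides another, so all of them are generators.

\emph{Necessity.} Suppose $\cC=\cC(I)$. Lemma \ref{lem:table} applies to each triple $(s_iw,y,qr_i)$. It gives classes $X_i$ of modulus $s_iw$ that miss the short row. It also gives a class $Y_0$ of modulus $y$ and classes $Y_i$ of modulus $qr_i$, all of which miss $L_\tau$. Let $\sigma_i$ be the component of $X_i$ at $s_i$, and let $c_i$ be the component of $Y_i$ at $q$. We shall prove that the $k$ sets $\{\pm c_i\}$ are disjoint and do not cover $\Z/q$. Since $\Z/q$ has $(q+1)/2$ orbits under negation, this gives $q>2k$.

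If $\tau=0$, put $V=\Z$. If $\tau=u$, use (E) to choose a class $V$ of modulus $v$ that misses a column. This is not column $0$, for then $(-Y_0)\cap Y_1\cap V$ would miss the long row, although $\rho(yqr_1v)=1$. After a change of sign, $V$ misses column $-u$. In either case, if a class $Z$ of modulus prime to $2\ell v$ misses column $\tau$, then $Z\cap V$ misses the short row.

The classes $(\pm X_i)\cap Y_i$ miss column $\tau$, and $\kappa(s_iwqr_i)=s_iqr_i$. By (K), the classes of modulus $s_iqr_i$ that contain them also miss column $\tau$. Intersect these with $V$ and apply (R), using $\rho(s_iqr_i)=\rho(s_iqr_iv)=s_iq$. We find that the classes of modulus $s_iq$ with components $(\pm\sigma_i,c_i)$ miss the short row. By symmetry,
\begin{equation}\label{eq:short}
\text{all classes of modulus $s_iq$ with components $(\pm\sigma_i,\pm c_i)$ miss the short row,}
\end{equation}
where the signs are independent.

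If $c_j=\pm c_i$ for some $j\neq i$, then $Y_j$ meets one of the classes in \eqref{eq:short}. The intersection misses column $\tau$, which is impossible because $\kappa(s_iqr_j)=1$. If the sets $\{\pm c_i\}$ cover $\Z/q$, then the classes in \eqref{eq:short} cover the class of modulus $s_1\cdots s_k$ with components $\sigma_1,\dots,\sigma_k$. That class then misses the short row, which is impossible because $\rho(s_1\cdots s_k)=1$.

\emph{Sufficiency.} Suppose $q>2k$, so that $\pm1,\dots,\pm k$ are distinct and nonzero modulo $q$. With all signs independent, let $\mathcal Y$ consist of the classes $\pm1+y\Z$ and the classes of modulus $qr_i$ with components $(\pm i,\pm1)$. Let $\mathcal W$ consist of the classes of modulus $s_iw$ with components $(\pm1,\pm1)$ and the classes of modulus $s_iq$ with components $(\pm1,\pm i)$. Let $I$ be the complement of the union of the following classes:
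\begin{enumerate}
\item $\pm2+5\Z$, if $\ell=5$;
\item $\pm1+2\ell\Z$;
\item $\pm1+\ell v\Z$;
\item $Y\cap2\ell\Z$, for $Y\in\mathcal Y$;
\item $W\cap(1+2\Z)$, for $W\in\mathcal W$;
\item $Y\cap W\cap\ell\Z$, for $Y\in\mathcal Y$ and $W\in\mathcal W$ with $Y\cap W\neq\varnothing$.
\end{enumerate}
Then $I$ is an index set. Note that the classes (6) are covered by (4) and (5).

We claim that every maximal gap lies in a listed class. Let $m$ be the product of $q,v,w,y$ and all the $r_i$ and $s_i$. A maximal gap has the form $K\cap X$, where the modulus of $K$ divides $2\ell$ and the modulus $d$ of $X$ divides $m$. Let $Z\subset X$ be the class of modulus $m$ whose components are $0$ at the primes not dividing $d$. Write residues modulo $2\ell$ as pairs in $\Z/2\times\Z/\ell$. The residues of $I\cap Z$ are precisely
\[
\begin{array}{ll}
(0,1)&\text{unless $Z\subset1+v\Z$,}\\
(0,-1)&\text{unless $Z\subset-1+v\Z$,}\\
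(0,0)&\text{unless $Z$ lies in a member of $\mathcal Y$,}\\
(1,0)&\text{unless $Z$ lies in a member of $\mathcal W$.}
\end{array}
\]
The class $K$ contains none of the residues that occur. One of the first two always occurs, so $K$ is neither $\Z$ nor $2\Z$. If $K$ contains $(0,1)$ or $(0,-1)$, it follows that $K\cap Z$ lies in a class (3). If $K=\ell\Z$, then $K\cap Z$ lies in a class (6), and if $K=2\ell\Z$, it lies in a class (4). If $K$ is $1+2\Z$ or $\ell+2\ell\Z$, it lies in a class (5). Every other $K$ lies in a class (1) or (2). So $K\cap Z$ lies in a single listed class $H$. The components of $H$ at primes dividing $m$ are nonzero, so these primes divide $d$. Hence $K\cap X\subset H$, which proves the claim.

The maximal gaps are therefore the maximal listed classes. The moduli in (6) are $\ell s_iwy$, $\ell s_iqy$, $\ell s_iqr_i$, and $\ell s_iwqr_j$, where now $j=i$ is allowed. Each listed class of modulus $\ell s_iwqr_i$ lies in one of modulus $\ell s_iqr_i$, so we may discard it. The remaining moduli are exactly the generators of $\cC$. Among the remaining classes, only those in (1) and (2) have a modulus that properly divides another. The classes (1) are disjoint from all the others. The classes (2) could only contain classes (4), and these have the opposite parity. Thus all remaining classes are maximal, and $\cC(I)=\cC$ by Proposition \ref{prop:gaps}.
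\end{proof}

Given any finite set of primes, we may choose all the primes in Theorem \ref{thm:threshold} other than $2$ and $\ell$ outside it, with $q<2k$, and then replace $q$ by a new prime greater than $2k$. This isomorphism of subgroup lattices fixes the given primes, and it carries a transfer system that is not realized by any linear isometries operad to one that is.

\end{document}
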